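\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\UCB{\mathrm{U}}
\def\LCB{\mathrm{L}}
\def\cP{\mathcal{P}}
\def\cI{\mathcal{I}}
\def\cE{\mathcal{E}}
\def\bE{\mathbb{E}}
\def\N{\mathbb{N}}
\def\ihat{\hat{\imath}}

\title{Maximin Action Identification: A Short Proof by Interval Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sample complexity bound of Maximin-LUCB, the algorithm of Garivier, Kaufmann and Koolen (2016) for finding the best action of a two-round game from random rollouts. The bound keeps its original constant and complexity term. The proof needs no case analysis and rests on one observation: as long as the algorithm runs, the confidence intervals of the two arms it draws form a single interval, which covers the gap between the two best actions. This observation also gives the bound in expectation, and extends the finer bound known for $2\times2$ games to games of any size.
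\end{abstract}

\noindent\textbf{Keywords:} multi-armed bandits, maximin action, LUCB, sample complexity

\section{Setting: Finding a Maximin Action from Rollouts}

We revisit the model that \citet{GKK16} introduced as an idealization of Monte Carlo Tree Search. A player picks an action $i\in\{1,\dots,K\}$, with $K\geq2$. The opponent replies with some $j\in\{1,\dots,K_i\}$, and the player then wins with an unknown probability $\mu_{i,j}$. Before playing, the player may run simulations. Each pair $P=(i,j)$ is an arm of a bandit model, and drawing it produces an independent Bernoulli sample of mean $\mu_P$. The task is to find, with few draws, the action that maximizes $\min_j\mu_{i,j}$. A strategy is called $\delta$-PAC if its answer is right with probability at least $1-\delta$.

The main theorem of \citet{GKK16}, their Theorem~1, bounds the number of draws made by an algorithm called Maximin-LUCB (M-LUCB). Our aim is to prove this theorem as directly as possible.

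\paragraph{Related work.}
M-LUCB descends from the LUCB algorithm of \citet{KTAS12}. Two ideas of their analysis are kept here: placing a threshold between the two best values, and charging each round to an arm that is still under-sampled. \citet{KK13} let the threshold be any point of the gap. \citet{GKK16} carried this approach over to games. They exclude four possible positions of two confidence intervals relative to the threshold, and then turn the outcome into a bound on the number of draws by a second lemma.

The closest later works are \citet{HASM17} and \citet{KK17}, which treat trees of any depth with other choices of the leading action. Both observe that the interval of a sampled leaf contains the values of the nodes above it, and we borrow this way of bounding its length. \citet{HASM17} recover the complexity term of M-LUCB for their own algorithm; they keep the threshold lemma, whose proof they describe as following the same steps. More recent work concerns other settings, such as a fixed budget \citep{LNJ26} or two evaluation oracles \citep{CC26}.

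\paragraph{Contributions.}
Section~\ref{sec:MLUCB} recalls the algorithm and states the results. The whole proof of the main theorem is Appendix~\ref{app:main}, which relies on no outside result. It derives the theorem from the fact that two overlapping intervals have an interval as their union. Section~\ref{sec:discussion} compares it with the earlier proofs, and Section~\ref{sec:perspectives} turns to deeper trees. Appendix~\ref{app:complements} proves three complements, which the main proof does not use.

\paragraph{Notation.}
The set of arms is $\cP$, and $\overline K=|\cP|$. For $x\in\mathbb R^{\cP}$, the value of action $i$ is $v_i(x)=\min_j x_{i,j}$. We number the arms so that $v_i(\bm\mu)=\mu_{i,1}$, and we assume that the maximin action is unique:
\[\mu_{1,1}>\mu_{2,1}\geq\dots\geq\mu_{K,1}.\]

\section{A Direct Approach to M-LUCB}\label{sec:MLUCB}

At time $t$, arm $P$ has been drawn $N_P(t)$ times and has empirical mean $\hat\mu_P(t)$. Its confidence interval is
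\[
\cI_P(t)=[\LCB_P(t),\UCB_P(t)]=\left[\hat\mu_P(t)-\sqrt{\frac{\beta(t,\delta)}{2N_P(t)}},\ \hat\mu_P(t)+\sqrt{\frac{\beta(t,\delta)}{2N_P(t)}}\right],
\]
where the exploration rate $\beta(t,\delta)\geq0$ is nondecreasing in $t$. We write $\hat{\bm\mu}(t)$, $\LCB(t)$ and $\UCB(t)$ for the corresponding vectors. The algorithm takes its decisions at the even times $t\geq t_0$, where $t_0$ is the end of the initialization. It computes, with ties broken arbitrarily,
\begin{itemize}
\item the \emph{representative} $R_i(t)$ of each action $i$, which is the arm $(i,j)$ with smallest $\LCB_{i,j}(t)$;
\item the \emph{leader} $H_t=R_{\ihat(t)}(t)$, where $\ihat(t)$ maximizes $v_i(\hat{\bm\mu}(t))$;
\item the \emph{challenger} $S_t$, which has the largest $\UCB_P(t)$ among the other representatives.
\end{itemize}
It stops and returns $\ihat(t)$ if
\begin{equation}\label{eq:stop}
\text{some action $i$ satisfies}\quad v_i(\LCB(t))>v_{i'}(\UCB(t))\quad\text{for all } i'\neq i.
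\end{equation}
Otherwise it plays a \emph{round}, in which $H_t$ and $S_t$ are each drawn once. The stopping time is denoted by $\tau_\delta$. The inequality $\LCB_{H_t}(t)>\UCB_{S_t}(t)$ implies \eqref{eq:stop}, and \citet{GKK16} also use it as the stopping test. Our proofs hold for both tests.

The intervals are defined only once each arm has been drawn, and \citet{GKK16} leave this initialization implicit. Their counting step treats every $N_P(t)$ as starting from $1$, which amounts to giving each arm one observation at time $t_0=0$. We follow this convention in Theorem~\ref{thm:main}, and count the initial draws from Proposition~\ref{prop:init} onwards.

\subsection{Analysis of the Algorithm}

Let $\cE_t$ be the event that $\mu_P\in\cI_P(t)$ for every arm $P$. Let $\cE$ be the event that $\cE_t$ holds at every decision time $t\leq\tau_\delta$.

\begin{theorem}[\citealp{GKK16}, Theorem 1]\label{thm:main}
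Define\footnote{We correct two misprints of the arXiv statement, which has $\mu_{2,2}$ for $\mu_{2,1}$ in the midpoint and is preceded by the assumption $\mu_{1,1}<\mu_{2,1}$. The version given here is the one that is proved and discussed there.}
\[
c=\frac{\mu_{1,1}+\mu_{2,1}}2,\qquad g_{i,j}=\max\big(|\mu_{i,1}-c|,\ \mu_{i,j}-\mu_{i,1}\big),\qquad H^*(\bm\mu)=\sum_{P\in\cP}\frac1{g_P^2},
\]
and suppose that
\[T(\bm\mu,\delta)=\inf\big\{t\in\N:4H^*(\bm\mu)\beta(t,\delta)<t\big\}\]
is finite. On $\cE$, M-LUCB returns the maximin action and $\tau_\delta\leq T(\bm\mu,\delta)$.
\end{theorem}

Figure~\ref{fig:cover} shows the argument. The two sampled intervals overlap, and together they cover $[\mu_{2,1},\mu_{1,1}]$. One of them therefore contains $c$. That interval is long, so its arm has been drawn few times.

\begin{figure}[h]
\centering
\begin{tikzpicture}
\fill[black!10] (3,-0.1) rectangle (7,1.3);
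\draw[dashed] (3,-0.1) node[below]{$\mu_{2,1}$} -- (3,1.3);
\draw[dashed] (7,-0.1) node[below]{$\mu_{1,1}$} -- (7,1.3);
\draw[dotted] (5,-0.1) node[below]{$c$} -- (5,1.3);
\draw[very thick,|-|] (0.8,0.3) node[left]{$\cI_{S_t}(t)$} -- (4.4,0.3);
\draw[very thick,|-|] (3.8,0.9) -- (8.8,0.9) node[right]{$\cI_{H_t}(t)$};
\end{tikzpicture}
\caption{The two sampled intervals before stopping, on the event $\cE_t$.}\label{fig:cover}
\end{figure}

\subsection{Initial Draws, Expectation and a Finer Bound}

In the next three statements the initial draws are counted in $\tau_\delta$. Each arm is drawn once, and one arm is drawn a second time if $\overline K$ is odd, so that $t_0=2\lceil\overline K/2\rceil$. The count used for Theorem~\ref{thm:main} then acquires an additive term $t_0$. Because the samples are binary, this term can be removed.

\begin{proposition}\label{prop:init}
With the initial draws counted, Theorem~\ref{thm:main} holds unchanged provided that $\beta(T(\bm\mu,\delta),\delta)\geq1/2$.
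\end{proposition}

Some lower bound on $\beta$ is necessary here. With two actions, one arm each, means $1$ and $0$, and $\beta\equiv1/64$, the event $\cE$ is certain but $T(\bm\mu,\delta)=1<t_0$.

We next recover the bound in expectation of \citet{GKK16}.

\begin{theorem}\label{thm:expectation}
Let $\beta(t,\delta)=\log(Ct^{1+\alpha}/\delta)$ with $\alpha>1$ and $C\geq1$. Then
\[\limsup_{\delta\to0}\frac{\bE[\tau_\delta]}{\log(1/\delta)}\leq4H^*(\bm\mu),\]
and M-LUCB is $\delta$-PAC whenever $C\geq2\overline K\sum_{t\geq1}t^{-\alpha}$.
\end{theorem}

These authors also study a variant in the spirit of \citet{GGL12}. It takes a decision at every time $t\geq t_0$, and draws only the arm of $\{H_t,S_t\}$ that has fewer samples.

\begin{theorem}\label{thm:single}
Let $D_{i,j}=\max(\mu_{1,1},\mu_{i,j})-\min(\mu_{2,1},\mu_{i,1})$. For this variant, Theorem~\ref{thm:expectation} holds with $4H^*(\bm\mu)$ replaced by $8\sum_{P\in\cP}D_P^{-2}$.
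\end{theorem}

For $K=K_1=K_2=2$ this is exactly the finer bound of \citet{GKK16}. It holds here for every size of game, and the midpoint $c$ does not appear in it. \citet{KK17} prove a comparable bound for a different algorithm, UGapE-MCTS.

\section{Comparison and Discussion}\label{sec:discussion}

The original proof of Theorem~\ref{thm:main} fixes the threshold first. It then refutes four configurations in turn: both intervals above the threshold, both below, and the two mixed ones. Lemma~\ref{lem:cover} below uses the same facts about the algorithm, but in a direct argument that involves no threshold. It shows that the union of the two intervals is \emph{connected}, after which only its two endpoints need to be located. The original second lemma, with its two separate computations, reduces to the remark that an interval containing three points is at least as long as the distance between any two of them.

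Connectedness is more than the threshold lemma asserts, and it saves further work. The original proof for $2\times2$ games needs another lemma, established arm by arm. Analyses of the less sampled arm in ordinary bandits also split into cases \citep[e.g.][]{JLQ17}. Here Theorem~\ref{thm:single} follows because the longer of two overlapping intervals has at least half the length of their union. Finally, our count allows for rounds in which the intervals fail. The bound in expectation then follows from Jensen's inequality, with no auxiliary time window and no self-normalized deviation bound.

\section{Perspectives}\label{sec:perspectives}

The proof uses the structure of the game only through the chain of inequalities \eqref{eq:chain} below. Consider a minimax tree of any depth, and let $v_i$ be the value of the $i$-th child of the root. Define $R_i$ by descending from that child, following the smallest value under $\LCB$ at minimizing nodes and the largest value under $\UCB$ at maximizing nodes. For each node of this path, the values under $\LCB$ and under $\UCB$ both lie in $\cI_{R_i}$ \citep[Lemma~14]{HASM17}. Hence \eqref{eq:chain} holds, and Appendix~\ref{app:main} applies with $g_P$ equal to the diameter of the set formed by $c$ and the true values along the path to $P$, the root excluded. This covers the empirical maximin leader in deeper trees, for which \citet{KK17} noted the lack of a guarantee.

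\citet{GKK16} conjecture that the midpoint can also be removed from the bound $4H^*(\bm\mu)$ of the algorithm that draws both arms. Theorem~\ref{thm:single} concerns only the variant, and we do not settle this question.

\begin{thebibliography}{9}

\bibitem[Chen and Chen(2026)]{CC26}
P.~Chen and X.~Chen. Two-fidelity best-action identification for stochastic minimax tree. arXiv:2606.01708, 2026.

\bibitem[Gabillon et~al.(2012)]{GGL12}
V.~Gabillon, M.~Ghavamzadeh, and A.~Lazaric. Best arm identification: a unified approach to fixed budget and fixed confidence. In \emph{NIPS}, 2012.

\bibitem[Garivier et~al.(2016)]{GKK16}
A.~Garivier, E.~Kaufmann, and W.~M. Koolen. Maximin action identification: a new bandit framework for games. In \emph{COLT}, 2016. arXiv:1602.04676.

\bibitem[Huang et~al.(2017)]{HASM17}
R.~Huang, M.~M. Ajallooeian, C.~Szepesv\'ari, and M.~M\"uller. Structured best arm identification with fixed confidence. In \emph{ALT}, 2017. arXiv:1706.05198.

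\bibitem[Jiang et~al.(2017)]{JLQ17}
H.~Jiang, J.~Li, and M.~Qiao. Practical algorithms for best-$K$ identification in multi-armed bandits. arXiv:1705.06894, 2017.

\bibitem[Kalyanakrishnan et~al.(2012)]{KTAS12}
S.~Kalyanakrishnan, A.~Tewari, P.~Auer, and P.~Stone. PAC subset selection in stochastic multi-armed bandits. In \emph{ICML}, 2012.

\bibitem[Kaufmann and Kalyanakrishnan(2013)]{KK13}
E.~Kaufmann and S.~Kalyanakrishnan. Information complexity in bandit subset selection. In \emph{COLT}, 2013.

\bibitem[Kaufmann and Koolen(2017)]{KK17}
E.~Kaufmann and W.~M. Koolen. Monte-Carlo tree search by best arm identification. In \emph{NIPS}, 2017. arXiv:1706.02986.

\bibitem[Li et~al.(2026)]{LNJ26}
Y.~Li, T.~Nguyen, and K.-S. Jun. $\varepsilon$-good action identification in fixed-budget Monte Carlo tree search. arXiv:2605.11324, 2026.

\end{thebibliography}

\appendix

\section{Analysis of M-LUCB by Covering}\label{app:main}

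We omit the time index when it is fixed. If $\LCB\leq x\leq\UCB$ coordinatewise, then for every action $i$, by the choice of $R_i$,
\begin{equation}\label{eq:chain}
\LCB_{R_i}\leq v_i(\LCB)\leq v_i(x)\leq v_i(\UCB)\leq\UCB_{R_i}.
\end{equation}
This applies to $x=\hat{\bm\mu}$ always, and to $x=\bm\mu$ on $\cE_t$. We need one lemma, proved in Section~\ref{app:lemma}.

\begin{lemma}\label{lem:cover}
Let $t<\tau_\delta$ be a decision time. On $\cE_t$, the set $\cI_{H_t}\cup\cI_{S_t}$ is an interval that contains $[\mu_{2,1},\mu_{1,1}]$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:thm}

Assume $\cE$. If action $i$ satisfies \eqref{eq:stop}, then by \eqref{eq:chain} it is the unique maximin action of both $\hat{\bm\mu}$ and $\bm\mu$. Hence $\ihat(\tau_\delta)=i=1$.

Now let $u\leq\tau_\delta$ be an integer, and consider a round that starts at a time $t<u$. By Lemma~\ref{lem:cover}, one of its two arms, say $P=(i,j)$, has $c\in\cI_P$. This interval also contains $\mu_{i,j}$, and it contains $\mu_{i,1}$ by \eqref{eq:chain}. Its length $\sqrt{2\beta(t,\delta)/N_P(t)}$ is therefore at least $g_P$, so that
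\[1\leq N_P(t)\leq 2\beta(u,\delta)/g_P^2.\]
Give the round the \emph{label} $(P,N_P(t))$. As $P$ is drawn in this round, no label is used twice. Thus at most $2H^*(\bm\mu)\beta(u,\delta)$ rounds start before $u$, and each takes two draws:
\begin{equation}\label{eq:count}
u\leq t_0+4H^*(\bm\mu)\beta(u,\delta).
\end{equation}
Since $t_0=0$, this inequality is false for $u=T(\bm\mu,\delta)$. Hence $\tau_\delta<T(\bm\mu,\delta)$. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:lemma}

Write $H_t=H=R_h$ and $S_t=S=R_s$, where $h\neq s$. The algorithm has not stopped, so $\LCB_H\leq\UCB_S$. Action $h$ is the empirical maximin action, so \eqref{eq:chain} gives $\LCB_S\leq v_s(\hat{\bm\mu})\leq v_h(\hat{\bm\mu})\leq\UCB_H$. The two intervals therefore meet, and their union is an interval. By \eqref{eq:chain} and the choice of $S$, its endpoints satisfy
\[
\min(\LCB_H,\LCB_S)\leq\min(\mu_{h,1},\mu_{s,1})\leq\mu_{2,1}
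\qquad\text{and}\qquad
\max(\UCB_H,\UCB_S)=\max_i\UCB_{R_i}\geq\mu_{1,1}.\tag*{\qed}
\]

\section{Analysis of the Complements}\label{app:complements}

\subsection{Proof of Proposition~\ref{prop:init}}

Correctness is proved as before. Write $T=T(\bm\mu,\delta)$ and $\beta=\beta(T,\delta)$, and suppose that $\cE$ holds with $\tau_\delta\geq T$. Label the rounds that start before $T$ as in Section~\ref{app:thm}. Let $k_P\in\{1,2\}$ be the number of initial draws of $P$, and let $m_P$ be the number of labels that involve $P$. Then $T\leq\sum_P(k_P+2m_P)$. We show that
\begin{equation}\label{eq:perarm}
k_P+2m_P\leq4\beta/g_P^2\qquad\text{for every arm } P=(i,j).
\end{equation}
Summing over $P$ then contradicts the definition of $T$.

If $m_P=0$, then \eqref{eq:perarm} follows from $\beta\geq1/2$ and $g_P\leq1$. Otherwise, let $(P,n)$ be the label of $P$ with the largest count, so that $n\leq2\beta/g_P^2$. If $m_P\leq n-1$, then $k_P+2m_P\leq2n$ and \eqref{eq:perarm} holds again.

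It remains to treat the case where $(P,1),\dots,(P,n)$ are all labels, which forces $k_P=1$. Let $a$ and $b$ be the smallest and the largest of $c,\mu_{i,1},\mu_{i,j}$. Then $0\leq a\leq b\leq1$ and $b-a\geq g_P$. Let $Y_k$ be the sum of the first $k$ samples of $P$. In each round labelled by $P$, the interval $\cI_P$ contains $a$ and $b$. Hence
\[|Y_k-ky|\leq\sqrt{\beta k/2}\qquad\text{for } y\in\{a,b\}\text{ and } 0\leq k\leq n,\]
the case $k=0$ being trivial. The $n$-th sample is $0$ or $1$, and accordingly
\begin{align*}
(nb-Y_n)+\big(Y_{n-1}-(n-1)a\big)&=n(b-a)+a,\\
\text{or}\qquad (Y_n-na)+\big((n-1)b-Y_{n-1}\big)&=n(b-a)+1-b.
\end{align*}
Either way, $ng_P\leq\sqrt{\beta/2}\,\big(\sqrt n+\sqrt{n-1}\big)\leq\sqrt{\beta(2n-1)}$. Therefore
\[\frac{4\beta}{g_P^2}\geq\frac{4n^2}{2n-1}>2n+1=k_P+2m_P.\tag*{\qed}\]

\subsection{Proof of Theorem~\ref{thm:expectation}}\label{app:expectation}

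Let $B$ be the number of decision times $t\leq\tau_\delta$ at which $\cE_t$ fails. By Hoeffding's inequality, the average of $n$ independent Bernoulli samples is farther than $\sqrt{z/(2n)}$ from their mean with probability at most $2e^{-z}$. A union bound over the arms and over the values $n\leq t$ of $N_P(t)$ gives
\[\bE[B]\leq\sum_{t\geq1}2\overline K\,t\,e^{-\beta(t,\delta)}=\kappa\delta,\qquad\text{where}\quad\kappa=\frac{2\overline K}{C}\sum_{t\geq1}t^{-\alpha}.\]
As $\cE=\{B=0\}$, a wrong action is returned with probability at most $\kappa\delta$.

On every sample path, the labelling of Section~\ref{app:thm} applies to all but at most $B$ rounds. Inequality \eqref{eq:count} thus becomes
\[u\leq t_0+4H^*(\bm\mu)\beta(u,\delta)+2B\qquad\text{for all integers } 1\leq u\leq\tau_\delta.\]
Take $u=\min(\tau_\delta,m)$ for an integer $m\geq1$. By Jensen's inequality, $x=\bE[\min(\tau_\delta,m)]$ satisfies
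\[x\leq t_0+4H^*(\bm\mu)\log(Cx^{1+\alpha}/\delta)+2\kappa\delta.\]
For $\eta\in(0,1)$, the function $4H^*(\bm\mu)(1+\alpha)\log x-\eta x$ is bounded above. Hence
\[(1-\eta)\,x\leq4H^*(\bm\mu)\log(1/\delta)+C_\eta,\]
where $C_\eta$ depends on neither $m$ nor $\delta\in(0,1)$. Letting $m\to\infty$ shows that $\tau_\delta$ is almost surely finite, so that the algorithm is $\delta$-PAC when $\kappa\leq1$. Letting then $\delta\to0$ and $\eta\to0$ gives the bound. \qed

\subsection{Proof of Theorem~\ref{thm:single}}

The correctness argument and Lemma~\ref{lem:cover} apply to the variant without change. Let $P=(i,j)$ be the arm chosen at a time $t<\tau_\delta$ at which $\cE_t$ holds. The interval $\cI_{H_t}\cup\cI_{S_t}$ contains $\mu_{1,1}$, $\mu_{2,1}$, $\mu_{i,1}$ and $\mu_{i,j}$, so its length is at least $D_P$. Since $\cI_P$ is the longer of its two pieces, $\cI_P$ has length at least $D_P/2$, that is, $N_P(t)\leq8\beta(t,\delta)/D_P^2$. Labelling this draw by $(P,N_P(t))$ gives
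\[u\leq t_0+8\beta(u,\delta)\sum_{P\in\cP}D_P^{-2}+B\qquad\text{for all integers } 1\leq u\leq\tau_\delta,\]
and we conclude as in Section~\ref{app:expectation}. \qed

\end{document}
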